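\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Specialthm}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[M\"obius bands from helicoids]{M\"obius bands from helicoids via the Floquet discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a helicoid can be bent into a M\"obius band, without stretching and with its rulings kept straight, if and only if it has at least $1.288\ldots$ turns. At this value the band is unique. For each odd $n\ge 3$ we give a number of turns at which the unique band of least bending energy has $n$ half twists and $n$-fold rotational symmetry. Both phenomena had been observed numerically by Chaurasia and Fried.
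\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Bending a helicoid}
Consider the helicoidal strip
\[
(s,u)\mapsto (u\cos\tau s,\ u\sin \tau s,\ s),\qquad 0\le s\le L,\quad |u|\le w .
\]
It has $\nu=\tau L/2\pi$ \textbf{turns}. We wish to bend it isometrically, with the rulings kept straight, until its ends join to form a M\"obius band. The axis then becomes a closed space curve of constant torsion $\tau$ whose binormal is reversed after one circuit. We call such a curve, together with its binormal, a \textbf{band} (see section \ref{se:bands}). Self-intersections are allowed. Up to a factor which depends only on the helicoid, the bending energy of the surface is
\[
W=L\int_0^L\kappa^2\,ds ,
\]
where $\kappa$ is the signed curvature of the curve. Both $\nu$ and $W$ are unchanged by scaling.

Chaurasia-Fried \cite{CF} asked which helicoids can be closed up in this way and which bands minimize $W$. Their computations show two phenomena. First, no band is found until $\nu$ reaches about $1.29$. Second, for each odd $n\ge3$ there is a special value of $\nu$ at which the best band has $n$ half twists and $n$-fold rotational symmetry, and the energy rises when $\nu$ leaves this value. A band with threefold symmetry also appears numerically as the limit of the M\"obius kaleidocycles of Sch\"onke-Fried \cite{SF}. Kaji \cite{K} points out that this limiting strip and its centre line are unknown.

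To our knowledge, neither phenomenon has been proved. The obvious bound on the number of turns is only $\nu\ge 1/2$, which holds because the binormal has speed $\tau$ and joins two antipodal points of the sphere.

\subsection{Optimal bands via the Floquet discriminant}
In this paper we prove both statements. Let $K,E$ be the complete elliptic integrals of modulus $k$, and put $k'=\sqrt{1-k^2}$. For $0<k\le 1/\sqrt2$ define
\begin{equation}\label{eq:J}
t_0=\sqrt{2E/K-1},\qquad
J(k)=K\int_0^{t_0}\frac{(t_0^2-t^2)\,dt}{\sqrt{t^4+2(2k^2-1)t^2+1}} .
\end{equation}
For odd $n\ge3$, the equation $J(k)=\frac{\pi}{2}-\frac{\pi}{n}$ has a unique solution $k_n$. With this modulus, set
\[
\nu_n=\frac n\pi\sqrt{K(2E-K)},\qquad W_n=16n^2K(E-k'^2K).
\]
Numerically, $\nu_3\approx1.288$, $\nu_5\approx2.392$ and $\nu_7\approx3.426$.

In section \ref{se:symmetric} we describe a band $\Gamma_n$ with $\nu_n$ turns and energy $W_n$, whose curvature is a multiple of the Jacobi function $\cn$ of modulus $k_n$. It is embedded and unknotted, has $n$ half twists, and is invariant under a rotation of order $n$.

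In section \ref{se:turns} we determine which helicoids can be closed up.

\begin{Specialthm}[Theorems \ref{th:lower} and \ref{th:exist}]
A band with $\nu$ turns exists if and only if $\nu\ge\nu_3$. In this case it can be chosen smooth, embedded and unknotted, with three half twists. Every band with exactly $\nu_3$ turns is similar to $\Gamma_3$.
\end{Specialthm}

In section \ref{se:energy} we turn to the energy. No assumption is made on the symmetry, knot type or number of half twists of the competitors.

\begin{Specialthm}[Theorems \ref{th:min} and \ref{th:valley}]
Let $n\ge3$ be odd. Every band with $\nu_n$ turns satisfies $W\ge W_n$, with equality only if it is similar to $\Gamma_n$. Moreover, there are $C_n,\delta_n>0$ such that every band with $|\nu-\nu_n|<\delta_n$ satisfies
\[
W\ge W_n+C_n|\nu-\nu_n| .
\]
\end{Specialthm}

The closing conditions are nonlinear and nonlocal in $\kappa$, so it is hard to compare two bands directly. Instead we compare their Floquet discriminants. The discriminant is an entire function $\Delta$ with $|\Delta|\le1$ on the real axis. Closing up imposes linear conditions on $\Delta$, and the energy is a linear functional of $\Delta$ (section \ref{se:background}). The key fact, proved in section \ref{se:disc}, is that the discriminant of $\Gamma_n$ has only real critical points. Each lower bound then comes from a contour integral whose residues all have one sign.

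\subsection{Earlier work and remaining questions}
The curves $\Gamma_n$ are not new. They are centre lines of Kirchhoff elastic rods, as studied by Langer-Singer \cite{LS}, and the closed rods of constant torsion were described by Calini-Ivey \cite{CI}. We rederive the facts about them that we need. Our contribution is their global optimality and uniqueness. Closed discrete curves of constant torsion were constructed from theta functions by Kaji-Kajiwara-Shigetomi \cite{KKS}.

The closing conditions in section \ref{se:monodromy} come from Sym's formula \cite{S}; see also Grinevich-Schmidt \cite{GS}. Proposition \ref{th:rigid} follows the method of Hochstadt \cite{H} for Hill's equation. Comparison with a function which oscillates between $\pm1$ is the classical method of Chebyshev and Bernstein; see \cite{SY}. It was applied to products of rotations by Low-Yoder-Chuang \cite{LYC}. In section \ref{se:more} we use the classical description of a curve of constant torsion by its binormal, as in Weiner \cite{W}, together with a corrugation in the style of Nash and Kuiper.

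We do not identify the minimizers of $W$ when $\nu$ is not one of the $\nu_n$. We also do not study the convergence of kaleidocycles to $\Gamma_3$.

\section{Geometric background}\label{se:background}
We first express the problem in terms of the curvature of the centre line, and then in terms of an entire function.

\subsection{Bands}\label{se:bands}
The helicoid has metric $(1+\tau^2u^2)ds^2+du^2$, with $\tau>0$. A ruled surface $\gamma(s)+uB(s)$ has the same metric if and only if $T=\gamma'$ and $B$ are orthonormal, $B'\perp T$ and $|B'|=\tau$. Put $N=B\times T$. After a reflection we may assume $B'=-\tau N$, and then
\begin{equation}\label{eq:frenet}
\gamma'=T,\qquad T'=\kappa N,\qquad N'=-\kappa T+\tau B,\qquad B'=-\tau N
\end{equation}
for a real function $\kappa$, which may change sign. The mean curvature of the surface is $H=\pm\kappa/(2\sqrt{1+\tau^2u^2})$, so
\[
\int H^2\,dA=\frac14\int_{-w}^w\frac{du}{\sqrt{1+\tau^2u^2}}\ \int_0^L\kappa^2\,ds .
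\]

Accordingly, a \textbf{band} of length $L$ and torsion $\tau>0$ is a solution of \eqref{eq:frenet} on $\R$, with $\kappa\in L^2_{\mathrm{loc}}$ and $(T,N,B)$ a positive orthonormal frame, such that
\[
\gamma(s+L)=\gamma(s),\qquad B(s+L)=-B(s).
\]
It follows that $\kappa(s+L)=-\kappa(s)$. Two bands are \textbf{similar} if they differ by a rigid motion, a scaling and a shift of $s$. A smooth band is \textbf{embedded} if $\gamma$ is a simple closed curve. The surface is then an embedded M\"obius band for small $w$.

Unless stated otherwise, we scale so that $L=2$. Writing $\|\kappa\|^2=\int_0^2\kappa^2$, we then have $\tau=\pi\nu$ and $W=2\|\kappa\|^2$.

\subsection{The monodromy}\label{se:monodromy}
Identify $\R^3$ with the imaginary quaternions, spanned by $\qi,\qj,\qk$. Let $\kappa\in L^2(0,2)$ be real, and extend it by $\kappa(s+2)=-\kappa(s)$. Define $G(s,\lambda)$ by
\begin{equation}\label{eq:G}
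\partial_sG=\tfrac12\,G\,(\lambda\qi+\kappa\qk),\qquad G(0,\lambda)=1 .
\end{equation}
For real $\lambda$ this is a unit quaternion, and its four components extend to entire functions of $\lambda$. The complex unit $i$ should not be confused with $\qi$.

Equation \eqref{eq:G} gives $\partial_s(2\,\partial_\lambda G\,G^{-1})=G\qi G^{-1}$. Hence \eqref{eq:frenet} is solved by
\begin{equation}\label{eq:sym}
\gamma=2\,\partial_\lambda G\,G^{-1},\quad T=G\qi G^{-1},\quad N=G\qj G^{-1},\quad B=G\qk G^{-1},
\end{equation}
all evaluated at $\lambda=\tau$.

The \textbf{monodromy} of $\kappa$ is $M(\lambda)=G(2,\lambda)\,\qi^{-1}$. The \textbf{discriminant} $\Delta(\lambda)$ is the scalar component of $M(\lambda)$. Clearly $-1\le\Delta\le1$ on $\R$. By uniqueness for \eqref{eq:G},
\begin{equation}\label{eq:shift}
G(s+2,\lambda)=M(\lambda)\,G(s,\lambda)\,\qi,\qquad G(s,-\lambda)=\qk^{-1}G(s,\lambda)\,\qk .
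\end{equation}
The second identity shows that $\Delta$ and the $\qk$-component of $M$ are odd, while the $\qi$- and $\qj$-components are even.

\begin{Lemma}\label{th:closing}
The function $\kappa$ is the curvature of a band of torsion $\tau$ if and only if $M(\tau)=\eps\in\{\pm1\}$ and $M'(\tau)=0$. In this case $1-\eps\Delta$ vanishes to order at least four at $\tau$.
\end{Lemma}

We call $\eps$ the \textbf{sign} of the band.

\begin{proof}
The conditions $T(2)=T(0)$ and $B(2)=-B(0)$ say that $G(2,\tau)=\pm\qi$, that is, $M(\tau)=\pm1$. By \eqref{eq:shift}, $T$ is then periodic and $B$ is antiperiodic. Also $\gamma(2)-\gamma(0)=2M'(\tau)M(\tau)^{-1}$. The last claim holds because $2(1-\eps\Delta)=|M-\eps|^2$ on $\R$.
\end{proof}

\subsection{Behaviour at infinity}
The energy can be read from the growth of $\Delta$. This is a standard trace formula, and we include a proof which needs only $\kappa\in L^2$.

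\begin{Lemma}\label{th:asymp}
The following statements hold.
\begin{enumerate}
\item As $|\lambda|\to\infty$, we have $M(\lambda)=\sin\lambda-\qi\cos\lambda+o(e^{|\im\lambda|})$.
\item As $y\to+\infty$, we have
\[
\Delta(iy)=\frac{ie^y}{2}\Big(1-\frac{\|\kappa\|^2}{4y}+o(y^{-1})\Big).
\]
\item If a sequence converges weakly to $\kappa$ in $L^2(0,2)$, then its monodromies converge locally uniformly to $M$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Iterating \eqref{eq:G} and using $\qk\qi=-\qi\qk$, we obtain
\begin{equation}\label{eq:series}
G(2,\lambda)=\sum_{r\ge0}2^{-r}\int_{0<s_1<\dots<s_r<2}\kappa(s_1)\cdots\kappa(s_r)\,e^{\lambda\sigma_r\qi}\,\qk^r\,ds_1\cdots ds_r ,
\end{equation}
where $\sigma_r=s_1-s_2+\dots+(-1)^{r-1}s_r+(-1)^r\in[-1,1]$. The $r$th term is $O(e^{|\im\lambda|}\|\kappa\|^r/r!)$, uniformly in $r$. For $r\ge1$ its components are Fourier transforms of integrable functions on $[-1,1]$. So (1) follows from the Riemann-Lebesgue lemma. Each term is continuous along weakly convergent sequences, so (3) follows from the same bound and Montel's theorem.

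Since $\Delta$ is the $\qi$-component of $G(2,\lambda)$, only even $r=2m$ contribute to it, and
\[
\frac{2\Delta(iy)}{ie^y}=\sum_{m\ge0}\Big(-\frac14\Big)^m\int\kappa(s_1)\cdots\kappa(s_{2m})\big(e^{-y(1-\sigma_{2m})}-e^{-y(1+\sigma_{2m})}\big).
\]
For $m\ge1$ we have
\begin{align*}
1-\sigma_{2m}&=(s_2-s_1)+\dots+(s_{2m}-s_{2m-1}),\\
1+\sigma_{2m}&=s_1+(s_3-s_2)+\dots+(s_{2m-1}-s_{2m-2})+(2-s_{2m}).
\end{align*}
By Young's inequality, $\iint_{s<t}|\kappa(s)\kappa(t)|e^{-y(t-s)}\le\|\kappa\|^2/y$. By Cauchy-Schwarz, $\int|\kappa|e^{-ys}$ and $\int|\kappa|e^{-y(2-s)}$ are $o(y^{-1/2})$. Thus the second exponentials contribute $o(y^{-1})$ in total, and the first exponentials with $m\ge2$ contribute $O(y^{-2})$. Finally $y\iint_{s<t}\kappa(s)\kappa(t)e^{-y(t-s)}\to\|\kappa\|^2$, since $ye^{-ys}$, $s>0$, is an approximate identity. This proves (2).
\end{proof}

\section{The symmetric bands}\label{se:symmetric}
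In this section we construct $\Gamma_n$ and describe its shape. Fix an odd $n\ge3$.

\subsection{Elliptic curvature functions}
Let $0<k\le1/\sqrt2$. At $k=1/\sqrt2$ we have $K=1.8540\ldots$ and $E=1.3506\ldots$, so $0.67<t_0<0.68$. Since $K$ increases and $E$ decreases with $k$, we have $K<1.86$ and $0.67<t_0<1$ throughout. Put
\[
\omega=nK,\qquad \kappa(s)=2k\omega\cn(\omega s,k),\qquad a=(2k^2-1)\omega^2,\qquad\tau=\omega t_0 .
\]
Then $\kappa(s+2/n)=-\kappa(s)$, and
\begin{equation}\label{eq:ode}
\kappa''+\tfrac12\kappa^3=a\kappa,\qquad \kappa'^2+(a-\tfrac12\kappa^2)^2=\omega^4 .
\end{equation}
The mean value of $\kappa^2/2$ is
\[
b=2\omega^2(E/K-k'^2)=\tau^2+a .
\]
Let $P(\lambda)=\lambda^4+2a\lambda^2+\omega^4$, which is positive on $\R$, and put $c=2kk'\omega^2$. The mean value of $\cn^2$ is at most $1/2$, because it is the mean of $\cos^2$ on $[0,\pi/2]$ against an increasing weight. Hence $b\le k^2\omega^2$. As $k\le k'$, we obtain
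\begin{equation}\label{eq:bc}
P(\tau)=b^2+c^2,\qquad 0<2b\le c\le\omega^2 .
\end{equation}

Now define
\[
X(s,\lambda)=(\lambda^2+a-\tfrac12\kappa^2)\,\qi-\kappa'\,\qj+\lambda\kappa\,\qk .
\]
By \eqref{eq:ode}, we have $|X|^2=P$ for real $\lambda$, and $\partial_sX=X\times(\lambda\qi+\kappa\qk)$. The latter equation says that $GXG^{-1}$ does not depend on $s$. Thus
\begin{equation}\label{eq:killing}
GXG^{-1}=X(0,\lambda)=(\lambda^2-\omega^2)\,\qi+2k\omega\lambda\,\qk .
\end{equation}
For real $\lambda$, put
\[
U(\lambda)=\frac{X(0,\lambda)}{\sqrt{P(\lambda)}},\qquad
p(\lambda)=\int_0^\lambda\frac{\tau^2-t^2}{\sqrt{P(t)}}\,dt,\qquad
M_1(\lambda)=G(2/n,\lambda)\,\qi^{-1}.
\]
As in \eqref{eq:shift}, we have
\begin{equation}\label{eq:shift1}
G(s+2/n,\lambda)=M_1(\lambda)\,G(s,\lambda)\,\qi .
\end{equation}

\begin{Proposition}\label{th:monodromy}
For real $\lambda$,
\[
M_1=\exp\big((\tfrac\pi2-\tfrac pn)\,U\big)\quad\text{and}\quad M=\sin p+U\cos p .
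\]
\end{Proposition}

\begin{proof}
Since $X(2/n,\lambda)=\qi^{-1}X(0,\lambda)\,\qi$, equation \eqref{eq:killing} shows that $M_1$ commutes with $U$. So $M_1=\exp(\theta U)$ for a smooth real function $\theta$, and $\theta'$ is the component of $M_1'M_1^{-1}$ along $U$. We have $M_1'M_1^{-1}=\frac12\int_0^{2/n}G\qi G^{-1}ds$. Using \eqref{eq:killing} again,
\[
\theta'=\frac1{2\sqrt P}\int_0^{2/n}(\lambda^2+a-\tfrac12\kappa^2)\,ds=\frac{\lambda^2-\tau^2}{n\sqrt P}=-\frac{p'}n .
\]
Since $\int_0^{2/n}\kappa=0$, we have $M_1(0)=-\qi=U(0)$. So we may take $\theta(0)=\pi/2$, which gives the first formula. By \eqref{eq:shift1},
\[
M=M_1^n\,\qi^{n-1}=(-1)^{(n-1)/2}\exp\big((\tfrac{n\pi}2-p)\,U\big)=\exp\big((\tfrac\pi2-p)\,U\big).\qedhere
\]
\end{proof}

\subsection{Closing up}
A change of variable gives $p(\tau)=nJ(k)$, with $J$ as in \eqref{eq:J}.

\begin{Lemma}\label{th:J}
The function $J$ is strictly decreasing, with $J(0+)=\pi/2$ and $J(1/\sqrt2)<\pi/6$. Moreover $p(\lambda)=n\pi-\lambda+o(1)$ as $\lambda\to+\infty$.
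\end{Lemma}

\begin{proof}
The integrand in \eqref{eq:J} lies in $[0,1]$ and tends to $1$ as $k\to0$, so $J(0+)=\pi/2$. At $k=1/\sqrt2$ the square root is at least $1$, so $J\le\frac23Kt_0^3<0.39<\pi/6$.

For $0\le\phi<\pi$ put $D=\sqrt{1-k'^2\sin^2\phi}$ and
\[
I(k,\phi)=\int_0^\phi\Big(\frac{E-K}{D}+KD\Big)d\phi-KD\tan\frac\phi2 .
\]
With $t=\tan(\phi/2)$, one finds $\partial_\phi I=K(t_0^2-t^2)/2D$ and $P(\omega t)=\omega^4(1+t^2)^2D^2$. Therefore $p(\omega t)=nI(k,\phi)$. As $\phi\to\pi$, the integral in $I$ tends to $\pi$ by Legendre's relation, and $D=1+O(t^{-2})$. This gives the expansion of $p$.

Next, $J(k)=I(k,\phi_0)$, where $\tan(\phi_0/2)=t_0$. Note that $\phi_0<\pi/2$ and $\partial_\phi I(k,\phi_0)=0$. The formulas $dE/dk=(E-K)/k$ and $dK/dk=(E-k'^2K)/kk'^2$ give
\[
\partial_k\Big(\frac{E-K}{D}+KD\Big)=\frac{E-K}{k}\,\partial_\phi\Big(\frac{\sin\phi\cos\phi}{D}\Big).
\]
Hence, evaluating at $\phi_0$,
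\[
J'(k)=\frac{(E-K)\sin\phi_0\cos\phi_0}{kD}-t_0\,\partial_k(KD).
\]
This is negative, because $E<K$ and both $K$ and $D$ increase with $k$.
\end{proof}

Thus there is a unique $k=k_n$ with $p(\tau)=(n-2)\pi/2$. We use this modulus for the rest of the paper. Since $\cos p(\tau)=0$ and $p'(\tau)=0$, Proposition \ref{th:monodromy} gives $M(\tau)=\pm1$ and $M'(\tau)=0$. By Lemma \ref{th:closing}, $\kappa$ is the curvature of a band of torsion $\tau$. This is $\Gamma_n$. It has $\tau/\pi=\nu_n$ turns and energy $8b=W_n$.

\subsection{The shape of $\Gamma_n$}
The \textbf{number of half twists} of an embedded band is the number of half turns which $B$ makes, in one circuit, relative to a normal framing of linking number zero.

\begin{Proposition}\label{th:shape}
The band $\Gamma_n$ is embedded and unknotted, has $n$ half twists, and is invariant under a rotation through $2\pi/n$.
\end{Proposition}

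\begin{proof}
By \eqref{eq:killing}, the vector
\[
Z=X(0,\tau)=(b-\tfrac12\kappa^2)\,T-\kappa'N+\tau\kappa B
\]
is constant. Put $Y=2\tau T+\kappa B$, so that $Y\cdot Z=2\tau b$. Differentiating \eqref{eq:killing} in $\lambda$ and using \eqref{eq:sym}, we see that $Y-Z\times\gamma$ is constant. After translating $\gamma$ we may therefore assume that
\begin{equation}\label{eq:Y}
Z\times\gamma=Y-2\tau b\,Z/|Z|^2 .
\end{equation}
Let $(r,\vartheta)$ be polar coordinates of the projection of $\gamma$ to $Z^\perp$. Then \eqref{eq:bc} and \eqref{eq:Y} give
\[
|Z|^2r^2=\kappa^2+\frac{4\tau^2c^2}{|Z|^2},\qquad
|Z|\,r^2\vartheta'=(Z\times\gamma)\cdot T=\frac{\tau(2c^2+b\kappa^2)}{|Z|^2}>0 .
\]
In particular $r\ge2\tau c/|Z|^2\ge8\tau/5c>1/\omega$. So along an arc of length $2/n=2K/\omega$, the angle $\vartheta$ increases by less than $2K<2\pi$.

By Proposition \ref{th:monodromy}, conjugation by $M_1(\tau)$ is the rotation $R$ about $Z$ through $\pi-2p(\tau)/n=2\pi/n$. By \eqref{eq:shift1}, the shift $s\mapsto s+2/n$ takes $T,B,Y$ to $RT,-RB,RY$. It preserves $\gamma\cdot Z$, whose derivative $b-\kappa^2/2$ has mean zero. So $\gamma(s+2/n)=R\gamma(s)$ by \eqref{eq:Y}, which proves the symmetry. It also shows that $\vartheta$ increases by exactly $2\pi/n$ along each such arc. Thus $\gamma$ projects injectively to a star-shaped plane curve, and so it is simple and unknotted.

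The translates of $\gamma$ in the direction $Z$ are disjoint from $\gamma$. Hence the normal component $-\kappa'N+\tau\kappa B$ of $Z$ is a framing of linking number zero. In one circuit the point $(\kappa,\kappa')$ goes $n/2$ times around the origin, so there are $n$ half twists.
\end{proof}

\section{The discriminant of a symmetric band}\label{se:disc}
From now on $\kappa_n$ and $\Delta_n$ denote the curvature and discriminant of $\Gamma_n$. The symbols $\tau,\omega,a,b,P,p$ continue to refer to $\Gamma_n$.

\subsection{Critical points}
On the real axis put $S=\cos p/\sqrt P$, an even function. By Proposition \ref{th:monodromy} and \eqref{eq:killing}, the functions $(\lambda^2-\omega^2)S$ and $2k\omega\lambda S$ are components of the monodromy. So $S$ extends to an entire function. From $\Delta_n=\sin p$ we get
\begin{equation}\label{eq:S}
1-\Delta_n^2=PS^2,\qquad \Delta_n'=(\tau^2-\lambda^2)S .
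\end{equation}
Let $\mathcal C_m$ be the circle $|\lambda|=m\pi$, for $m=1,2,\dots$. On these circles $|\cos\lambda|$ is bounded below by a fixed positive multiple of $e^{|\im\lambda|}$. So Lemma \ref{th:asymp}(1) gives
\begin{equation}\label{eq:Sasymp}
\lambda^2S(\lambda)=-(1+o(1))\cos\lambda
\end{equation}
as $|\lambda|\to\infty$ on the circles $\mathcal C_m$, and also on the imaginary axis.

\begin{Theorem}\label{th:zeros}
All zeros of $S$ are real. The points $\pm\tau$ are double zeros, and the remaining zeros form a set $\Lambda$ of simple zeros. For $x\in\Lambda$,
\begin{equation}\label{eq:nodes}
\Delta_n(x)=\pm1,\qquad S'(x)=\frac{(x^2-\tau^2)\,\Delta_n(x)}{P(x)} .
\end{equation}
If $n=3$, then $|x|>\tau$ for all $x\in\Lambda$.
\end{Theorem}

\begin{proof}
By \eqref{eq:Sasymp} and Rouch\'e's theorem, $S$ has exactly $2m-2$ zeros inside $\mathcal C_m$ for large $m$. We will find this many on the real axis.

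The real zeros are the points where $p$ is an odd multiple of $\pi/2$. On $[0,\tau]$ the function $p$ increases from $0$ to $(n-2)\pi/2$. This gives $(n-3)/2$ simple zeros in $(0,\tau)$, and none if $n=3$. At $\tau$ there is a double zero, since $p'(\tau)=0\ne p''(\tau)$. On $[\tau,m\pi]$ the function $p$ decreases to $(n-m)\pi+o(1)$, by Lemma \ref{th:J}. This gives $m-(n+3)/2$ further simple zeros. So there are $m-1$ zeros in $(0,m\pi)$, counted with multiplicity, and as many in $(-m\pi,0)$.

Formula \eqref{eq:nodes} follows by differentiating $S=\cos p/\sqrt P$.
\end{proof}

\subsection{Recovering the curvature}
In general the discriminant does not determine the curvature up to a shift. It does so for $\Gamma_n$, because the zeros of $S$ are real.

\begin{Proposition}\label{th:rigid}
If $\kappa\in L^2(0,2)$ has discriminant $\Delta_n$, then $\kappa$ is a translate of $\kappa_n$.
\end{Proposition}

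\begin{proof}
Let $G$ and $M$ be attached to $\kappa$. By \eqref{eq:shift}, $G(s,\lambda)^{-1}M(\lambda)G(s,\lambda)$ is the monodromy of $\kappa(s+\cdot)$. Write it as $\Delta_n+V(s,\lambda)$, where $V$ has no scalar component.

For real $\lambda$ we have $|V|^2=1-\Delta_n^2=PS^2$. So at each zero of $S$, every component of $V$ vanishes to at least the same order as $S$. Here we use Theorem \ref{th:zeros}. Hence $V/S$ is entire in $\lambda$. By Lemma \ref{th:asymp}(1) and \eqref{eq:Sasymp}, it equals $\lambda^2(\qi+o(1))$ on the circles $\mathcal C_m$. It is therefore a quadratic polynomial with leading coefficient $\qi$. In view of the parities noted after \eqref{eq:shift},
\[
V/S=(\lambda^2+v_1)\,\qi+v_2\,\qj+\lambda v_3\,\qk
\]
for real functions $v_j(s)$. Evaluating at a real $\lambda\neq0$ with $S(\lambda)\ne0$ shows that they are absolutely continuous.

By \eqref{eq:G} we have $\partial_sV=V\times(\lambda\qi+\kappa\qk)$. Comparing coefficients gives, almost everywhere,
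\[
v_3=\kappa,\qquad v_3'=-v_2,\qquad v_2'=-\kappa v_1,\qquad v_1'=\kappa v_2 .
\]
So $\kappa$ is smooth, $v_2=-\kappa'$ and $\kappa''=\kappa v_1$. The identity $|V/S|^2=P$ gives $v_1=a-\kappa^2/2$ and $v_1^2+v_2^2=\omega^4$. Thus $\kappa$ satisfies both equations \eqref{eq:ode}. Since $|a|<\omega^2$, the second of them defines a single oval in the $(\kappa,\kappa')$-plane, namely the orbit of $\kappa_n$. Uniqueness for the first equation completes the proof.
\end{proof}

\section{The least number of turns}\label{se:turns}
Throughout this section $n=3$.

\subsection{The lower bound}

\begin{Theorem}\label{th:lower}
Every band has $\nu\ge\nu_3$, and equality holds only for bands similar to $\Gamma_3$.
\end{Theorem}

\begin{proof}
Consider a band of length $2$ and torsion $\tilde\tau\le\tau$, with discriminant $\Delta$ and sign $\eps$. Put $f(\lambda)=\eps\Delta(\tilde\tau\lambda/\tau)$. Then $f$ is odd, $|f|\le1$ on $\R$, and $f=O(e^{|\im\lambda|})$. The sign of $\Gamma_3$ is $\sin p(\tau)=1$. So by Lemma \ref{th:closing}, the odd function $\Delta_3-f$ vanishes to order at least four at $\pm\tau$. Consider
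\[
\Phi=\frac{\Delta_3-f}{(\lambda^2-\tau^2)^2\,S}.
\]
By Theorem \ref{th:zeros}, its only possible poles are simple ones at points $x\in\Lambda$, and
\[
\Res_x\Phi=\frac{\big(1-\Delta_3(x)f(x)\big)P(x)}{(x^2-\tau^2)^3}\ge0 .
\]
By \eqref{eq:Sasymp}, $\Phi=O(m^{-2})$ on $\mathcal C_m$. So the sum of the residues inside $\mathcal C_m$ tends to zero, and every residue vanishes. Thus $\Phi$ is entire, and it is zero by the maximum principle.

We have shown that $f=\Delta_3$. Comparing both sides on the imaginary axis by Lemma \ref{th:asymp}(2), we find that $\tilde\tau=\tau$ and $\eps=1$. So $\Delta=\Delta_3$, and Proposition \ref{th:rigid} applies.
\end{proof}

\subsection{Adding turns}\label{se:more}

\begin{Theorem}\label{th:exist}
For every $\nu\ge\nu_3$ there is a smooth, embedded, unknotted band with $\nu$ turns and three half twists.
\end{Theorem}

\begin{proof}
In this proof we scale $\Gamma_3$ to have torsion $1$, so its length is $L=2\pi\nu_3$. Let $\gamma,T,N,B,\kappa$ refer to this band.

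Suppose that $\beta:\R\to S^2$ is a smooth immersion with $\beta(s+L)=-\beta(s)$ and $\int_0^L\beta\times\beta'=0$. After reparametrizing $\beta$ by arc length, the frame $(\beta\times\beta',-\beta',\beta)$ satisfies \eqref{eq:frenet} with torsion $1$. So $\beta$ is the binormal of a band with centre line $\int\beta\times\beta'$. Its number of turns is the length of $\beta|_{[0,L]}$ divided by $2\pi$. We will lengthen $B$ while keeping the integral equal to zero.

For a smooth function $f$ supported in $(0,L)$, put $\beta_f=B\cos f+T\sin f$ on $[0,L]$, and extend $\beta_f$ antiperiodically. Writing $q=\cos f-\kappa\sin f$, we have
\begin{equation}\label{eq:betaf}
|\beta_f'|^2=f'^2+q^2,\qquad \beta_f\times\beta_f'=f'N+q\,(T\cos f-B\sin f).
\end{equation}
So $\beta_f$ is an immersion when $\sup|f|$ is small. Integrating by parts,
\[
\Omega(f):=\int_0^L\beta_f\times\beta_f'=\int_0^L\big(f\,(\kappa T-B)+q\,(T\cos f-B\sin f)\big).
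\]
Thus $\Omega$ is smooth for the supremum norm, $\Omega(0)=0$, and the derivative of $\Omega$ at $0$ is $f\mapsto-2\int fB$. The values of $B$ span $\R^3$, since $B,B',B''$ are independent wherever $\kappa\ne0$. So we can choose $f_1,f_2,f_3$, smooth and supported in $(0,L)$, such that the vectors $\int f_jB$ are independent.

Fix a nonzero smooth function $0\le\chi\le1$ supported in $(0,L)$. Choose $A_0$ with $\frac2\pi A_0\int\chi>2\pi\nu$. For $A\in[0,A_0]$ and large $h$, consider
\[
f=\frac Ah\,\chi(s)\sin hs+\sum_{j=1}^3\xi_jf_j .
\]
By the implicit function theorem, we can solve $\Omega(f)=0$ with $\xi_j=O(1/h)$ depending smoothly on $A$ and vanishing at $A=0$. This gives a smooth family of bands which starts at $\Gamma_3$. At $A=A_0$ the length of $\beta_f$ is at least $\int|f'|$, which tends to $\frac2\pi A_0\int\chi$ as $h\to\infty$. So for large $h$, some member of the family has exactly $\nu$ turns.

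It remains to show that all members are embedded when $h$ is large. Let $\gamma_f$ be the centre line, with $\gamma_f(0)=\gamma(0)$. By \eqref{eq:betaf}, $\gamma_f'=T+f'N+O(1/h)$, where $|f'|\le A_0+1$. So there is $\eta>0$, independent of $A$ and of large $h$, such that $\gamma_f'(s)\cdot T(s_0)>1/2$ for $|s-s_0|\le\eta$. Hence $\gamma_f$ separates parameters at distance at most $\eta$ modulo $L$. Integrating $f'N$ by parts shows that $\gamma_f\to\gamma$ uniformly in $s$ and $A$. Since $\gamma$ is simple, $\gamma_f$ separates all other pairs as well. The family is therefore an isotopy of embedded bands, and the result follows from Proposition \ref{th:shape}.
\end{proof}

\section{The least bending energy}\label{se:energy}
We return to an arbitrary odd $n\ge3$.

\subsection{A formula for the energy difference}
Let $d=\min_{x\in\Lambda}|x^2-\tau^2|>0$. Given $\kappa\in L^2(0,2)$ with discriminant $\Delta$, and a real number $\mu$ with $|\mu-\tau^2|<d$, define
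\[
\Phi_\mu=\frac{(\Delta_n-\Delta)(\lambda^2-\mu)}{(\lambda^2-\tau^2)^2\,S}
=-\frac{\Delta_n-\Delta}{\Delta_n'}\cdot\frac{\lambda^2-\mu}{\lambda^2-\tau^2}.
\]
By Theorem \ref{th:zeros}, its poles lie in $\Lambda\cup\{\pm\tau\}$. At $x\in\Lambda$ the pole is at most simple, with residue
\[
\rho_x=\frac{\big(1-\Delta_n(x)\Delta(x)\big)(x^2-\mu)P(x)}{(x^2-\tau^2)^3}\ge0 .
\]

\begin{Proposition}\label{th:identity}
We have
\[
\|\kappa\|^2-\|\kappa_n\|^2=4\sum_{x\in\Lambda}\rho_x+8\Res_\tau\Phi_\mu .
\]
\end{Proposition}

\begin{proof}
By Lemma \ref{th:asymp}(1), $\Delta_n-\Delta=o(e^{|\im\lambda|})$. So \eqref{eq:Sasymp} shows that $\Phi_\mu\to0$ uniformly on the circles $\mathcal C_m$. Cauchy's formula then gives
\begin{equation}\label{eq:partial}
\Phi_\mu(\lambda)=Q(\lambda)+\lim_{m\to\infty}\sum_{x\in\Lambda,\ |x|<m\pi}\frac{\rho_x}{\lambda-x},
\end{equation}
where $Q$ is the sum of the principal parts at $\pm\tau$. Since $\Phi_\mu$ is odd, its residues at these two points agree. Hence $\lambda Q(\lambda)\to2\Res_\tau\Phi_\mu$ at infinity.

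Put $\lambda=iy$ in \eqref{eq:partial}, multiply by $iy$, take real parts, and let $y\to+\infty$. By Lemma \ref{th:asymp}(2) and \eqref{eq:Sasymp}, the left side tends to $(\|\kappa\|^2-\|\kappa_n\|^2)/4$. The sum becomes $\sum\rho_xy^2/(x^2+y^2)$, which tends to $\sum\rho_x$ by monotone convergence.
\end{proof}

\subsection{Minimality of $\Gamma_n$}

\begin{Theorem}\label{th:min}
Every band with $\nu_n$ turns has $W\ge W_n$, and equality holds only for bands similar to $\Gamma_n$.
\end{Theorem}

A competitor need not have the same sign as $\Gamma_n$. The following computation deals with that case. Near $\tau$, put $z=\lambda-\tau$ and $u=p(\tau)-p(\lambda)$.

\begin{Lemma}\label{th:residue}
The residue of $1/(uu')$ at $\tau$ is positive.
\end{Lemma}

\begin{proof}
Write $P_0=P(\tau)$. Since $b=\tau^2+a$, we have $P=P_0+4\tau bz+(4\tau^2+2b)z^2+O(z^3)$. Therefore
\[
u'=\frac{z(2\tau+z)}{\sqrt P}=\alpha z\,\big(1+A_1z+A_2z^2+O(z^3)\big),
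\]
where $\alpha>0$, $A_1$ is real, and
\[
A_2=\frac{6\tau^2b^2}{P_0^2}-\frac{2\tau^2+2b}{P_0}.
\]
By \eqref{eq:bc} we have $P_0\ge5b^2$, so $A_2<0$. Now
\[
uu'=\tfrac12\alpha^2z^3\Big(1+\tfrac53A_1z+\big(\tfrac23A_1^2+\tfrac32A_2\big)z^2+O(z^3)\Big).
\]
So the residue is $2\alpha^{-2}\big(\tfrac{19}9A_1^2-\tfrac32A_2\big)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:min}]
Let $\eps$ be the sign of $\Gamma_n$, and let $\kappa$ be the curvature of a band of length $2$ and torsion $\tau$. We apply Proposition \ref{th:identity} with $\mu=\tau^2$, so that $\Phi_\mu=-(\Delta_n-\Delta)/\Delta_n'$. By \eqref{eq:S}, $\Delta_n'$ has a triple zero at $\tau$.

Suppose that the band has sign $\eps$. Then $\Delta_n-\Delta=O(z^4)$ by Lemma \ref{th:closing}, so $\Phi_\mu$ is regular at $\pm\tau$. Hence $\|\kappa\|^2-\|\kappa_n\|^2=4\sum\rho_x\ge0$. If equality holds, then $\Phi_\mu=0$ by \eqref{eq:partial}. So $\Delta=\Delta_n$, and the band is similar to $\Gamma_n$ by Proposition \ref{th:rigid}.

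Suppose instead that the band has sign $-\eps$. Then $\Delta_n-\Delta=2\eps+O(z^4)$. Near $\tau$ we have $\Delta_n=\eps\cos u$, where $u$ has a double zero. Therefore
\[
\Phi_\mu=\frac2{u'\sin u}+O(1)=\frac2{uu'}+O(1).
\]
By Lemma \ref{th:residue} the residue at $\tau$ is positive, so $\|\kappa\|>\|\kappa_n\|$.
\end{proof}

\subsection{Varying the number of turns}
So far we have not used the freedom in the choice of $\mu$. It allows us to compare $\Gamma_n$ with bands made from slightly different helicoids.

\begin{Theorem}\label{th:valley}
There are $C_n,\delta_n>0$ such that every band with $|\nu-\nu_n|<\delta_n$ has $W\ge W_n+C_n|\nu-\nu_n|$.
\end{Theorem}

\begin{proof}
Suppose not. By Theorem \ref{th:min}, there is then a sequence of bands of length $2$, with curvatures $\kappa^{(j)}$ and torsions $\tau+\eta_j$, such that $0\ne\eta_j\to0$ and
\begin{equation}\label{eq:contra}
\|\kappa^{(j)}\|^2\le\|\kappa_n\|^2+o(|\eta_j|).
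\end{equation}
Passing to a subsequence, we may assume that the $\eta_j$ are all positive or all negative, and that $\kappa^{(j)}$ converges weakly. By Lemmas \ref{th:closing} and \ref{th:asymp}(3), the limit is the curvature of a band of torsion $\tau$. Its norm is at most $\|\kappa_n\|$, so it is a translate of $\kappa_n$ by Theorem \ref{th:min}. Hence the discriminants $\Delta^{(j)}$ converge locally uniformly to $\Delta_n$. In particular, for large $j$ the bands have the same sign $\eps$ as $\Gamma_n$.

By Lemma \ref{th:closing} we can write
\[
1-\eps\Delta^{(j)}=(z-\eta_j)^4g_j(\lambda),\qquad 1-\eps\Delta_n=z^4g(\lambda),
\]
where the entire functions $g_j$ converge locally uniformly to $g$. Since $\Delta_n'$ has a zero of order exactly three at $\tau$, we have $g(\tau)\ne0$. Thus
\begin{align*}
\Delta_n-\Delta^{(j)}&=\eps\big((z-\eta_j)^4g_j-z^4g\big),\\
(\lambda^2-\tau^2)\Delta_n'&=-8\eps\tau g(\tau)\,z^4\,(1+O(z)).
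\end{align*}
On a small fixed circle about $\tau$ we have $(z-\eta_j)^4=z^4-4\eta_jz^3+O(\eta_j^2)$. So the function $\Phi_\mu$ attached to $\kappa^{(j)}$ satisfies
\[
\Res_\tau\Phi_\mu=\frac{(\mu-\tau^2)\,\eta_j}{2\tau}+o(|\eta_j|).
\]
Take $\mu=\tau^2+\frac d2\sgn\eta_j$. Then Proposition \ref{th:identity} gives
\[
\|\kappa^{(j)}\|^2-\|\kappa_n\|^2\ge\frac{2d}{\tau}|\eta_j|+o(|\eta_j|),
\]
which contradicts \eqref{eq:contra}.
\end{proof}

\begin{thebibliography}{KKS}

\bibitem[CI]{CI} A. Calini and T. Ivey, B\"acklund transformations and knots of constant torsion, \emph{J. Knot Theory Ramifications} \textbf{7} (1998).

\bibitem[CF]{CF} V. Chaurasia and E. Fried, M\"obius bands obtained by isometrically deforming circular helicoids, \emph{J. Elasticity} (2023).

\bibitem[GS]{GS} P. G. Grinevich and M. U. Schmidt, Closed curves in $\R^3$: a characterization in terms of curvature and torsion, the Hasimoto map and periodic solutions of the filament equation, preprint (1997).

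\bibitem[H]{H} H. Hochstadt, On the determination of a Hill's equation from its spectrum, \emph{Arch. Rational Mech. Anal.} \textbf{19} (1965).

\bibitem[K]{K} S. Kaji, A closed linkage mechanism having the shape of a discrete M\"obius strip, arXiv:1909.02885.

\bibitem[KKS]{KKS} S. Kaji, K. Kajiwara and S. Shigetomi, An explicit construction of Kaleidocycles by elliptic theta functions, preprint (2023).

\bibitem[LS]{LS} J. Langer and D. Singer, Lagrangian aspects of the Kirchhoff elastic rod, \emph{SIAM Rev.} \textbf{38} (1996).

\bibitem[LYC]{LYC} G. H. Low, T. Yoder and I. Chuang, Methodology of resonant equiangular composite quantum gates, \emph{Phys. Rev. X} \textbf{6} (2016).

\bibitem[SF]{SF} J. Sch\"onke and E. Fried, Single degree of freedom everting ring linkages with nonorientable topology, \emph{Proc. Natl. Acad. Sci. USA} \textbf{116} (2019).

\bibitem[SY]{SY} M. Sodin and P. Yuditskii, Functions deviating least from zero on closed subsets of the real axis, \emph{St. Petersburg Math. J.} \textbf{4} (1993).

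\bibitem[S]{S} A. Sym, Soliton surfaces and their applications, in \emph{Geometric aspects of the Einstein equations and integrable systems}, Lecture Notes in Phys. \textbf{239}, Springer, 1985.

\bibitem[W]{W} J. Weiner, Closed curves of constant torsion II, \emph{Proc. Amer. Math. Soc.} \textbf{67} (1977).

\end{thebibliography}

\end{document}
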